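\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem*{MainThm*}{Main Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}

\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\sstab}{\text{-}\mathrm{stmod}}
\newcommand{\SStab}{\text{-}\mathrm{StMod}}
\newcommand{\Tate}{\widehat{\mathrm{H}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Separable rings over cyclic $p$-groups]
{An elementary classification of separable commutative rings
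in the stable category of a cyclic $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balmer and Carlson that, over a
separably closed field, every separable commutative ring-object in the
stable module category of a cyclic $p$-group is a permutation algebra.
The proof rests on two computations with the separability idempotent and
on the cohomology ring of a cyclic group.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The separable algebras of Auslander and Goldman~\cite{AG} make sense in
any tensor category, and the commutative ones play the role of \'etale
extensions there. In the stable category $\kk G\sstab$ of a finite
group~$G$ we call them \emph{tt-rings}. Each finite $G$-set $X$ provides
one, the permutation algebra~$\kk X$, and Balmer asked whether there are
others when $\kk$ is separably closed~\cite[Question~4.7]{Bal}. The
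purpose of this note is to give a simple proof of the following answer,
due to Balmer and Carlson~\cite{BC}.

\begin{MainThm*}
Suppose that $G$ is a cyclic $p$-group and that $\kk$ is a separably
closed field of characteristic~$p$. Every tt-ring in $\kk G\sstab$ is
isomorphic, as a ring-object, to a finite product
$\kk(G/H_1)\times\cdots\times\kk(G/H_s)$ with $H_1,\ldots,H_s$ subgroups
of~$G$.
\end{MainThm*}

As in~\cite{BC}, we prove a version valid over every field of
characteristic~$p$ (Theorem~\ref{thm:main}). The same argument applies
to infinitely generated modules (Remark~\ref{rem:big}).

We know of two earlier approaches. For the group of order~$p$, Balmer and
Carlson show that the Kelly radical of the stable category is a tensor
ideal and pass to the quotient. There they prove that the non-trivial
summands of the ring generate a nilpotent ideal, using the theorem of
Almkvist and Fossum~\cite{AF} on projectivity of symmetric powers. A
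separate argument handles the group of order four. Later, Naumann and
Pol~\cite{NP} classified the tt-rings of finite degree for all groups of
$p$-rank one. They identify these rings with the finite covers of a
stable $\infty$-category, which are then described by Mathew's
computation of its Galois group~\cite{Mat}. Their method reaches more
groups than ours; see also~\cite{GP}.

The proof below uses none of these tools, and no formula for decomposing
tensor products. It has two steps. Let $A$ be a tt-ring for a group of
order~$p$. The group acts on $A$ by ring automorphisms whose sum is zero.
By a form of Dedekind's independence of automorphisms, these must all be
the identity in the stable category. This leaves only $\kk$ and
$\Omega\kk$ as possible non-projective indecomposable summands. In the
second step, a quotient of Tate cohomology turns $A$ into a separable
graded-commutative algebra, in which a summand $\Omega\kk$ would give a
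non-zero element of odd degree. Such an algebra has no odd part. The
second step also covers the group of order four, and all other cases
follow by restriction.

Several ingredients have a history. The first computation
(Lemma~\ref{lem:dedekind}) is a standard one in the Galois theory of
commutative rings~\cite[\S\,1]{CHR}, a theory which Pauwels~\cite{Pau}
adapted to tensor categories. Vanishing results close to the second
(Lemma~\ref{lem:even}) occur in~\cite[\S\,1]{Nee} and
in~\cite[Prop.\,1.5]{BC}. Balmer and Carlson apply the latter to the
group of order four, and our second step extends that idea to odd primes.
The final reduction in Section~\ref{se:general} is theirs, in shortened
form. What appears to be new is the use of Dedekind's argument to replace
the radical and the symmetric powers, together with the uniform
cohomological treatment of~$\Omega\kk$. We prove everything we need,
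apart from the textbook facts stated in Remarks~\ref{rem:field}
and~\ref{rem:tate}.

Throughout, $\kk$ is a field of characteristic~$p>0$, and modules are
finitely generated until Remark~\ref{rem:big}. The morphisms of
$\kk G\sstab$ are homomorphisms modulo those which factor through a
projective, and its tensor product is $\otimes_\kk$ with diagonal action.
If $G=\langle g\rangle$ has order $q=p^n$, we write $t=g-1$, so that
$\kk G=\kk[t]/t^q$. By the Jordan normal form, every module is a direct
sum of the indecomposables $[i]=\kk[t]/t^i$, $1\le i\le q$, of which only
$[q]$ is projective.

\section{Two computations with separable rings}
\label{se:separable}

In this section we work in an additive symmetric monoidal category, with
$\otimes$ additive in each variable and with unit~$\unit$.

\begin{Def}
Let $A$ be a ring-object, with associative multiplication
$\mu:A\otimes A\to A$ and unit $u:\unit\to A$. It is \emph{separable} if
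$\mu$ has a section $\sigma$ satisfying
$\sigma\mu=(\mu\otimes1)(1\otimes\sigma)=(1\otimes\mu)(\sigma\otimes1)$.
\end{Def}

Put $e=\sigma u:\unit\to A\otimes A$. Composing the above identities with
the unit gives
\begin{equation}
\label{eq:sep}
\mu e=u
\qquad\text{and}\qquad
\sigma=(\mu\otimes1)(1\otimes e)=(1\otimes\mu)(e\otimes1).
\end{equation}

\begin{Exa}
For a finite $G$-set $X$, the permutation algebra $\kk X$ has the
elements of $X$ as a basis of orthogonal idempotents, and
$e=\sum_{x\in X}x\otimes x$. Splitting $X$ into orbits writes $\kk X$ as
a product of rings $\kk(G/H)$.
\end{Exa}

\begin{Rem}
\label{rem:field}
In the category of all $\kk$-vector spaces, a separable commutative ring
is a finite product of finite separable field extensions of~$\kk$. This
is classical; see~\cite[\S\,II.2]{DI}.
\end{Rem}

\begin{Lem}
\label{lem:dedekind}
Let $h$ be a ring automorphism of a separable commutative
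ring-object~$A$, and set $d_h=\mu(1\otimes h)\sigma:A\to A$. Then
$d_h\,h=d_h$.
\end{Lem}

\begin{proof}
Let $\varepsilon=\mu(1\otimes h)e:\unit\to A$. Substitute the two
expressions~\eqref{eq:sep} for $\sigma$ into the definition of~$d_h$.
Using associativity, and $h\mu=\mu(h\otimes h)$ in the second line, we get
\begin{align*}
d_h&=\mu(\mu\otimes1)(1\otimes1\otimes h)(1\otimes e)
    =\mu(1\otimes\varepsilon),\\
d_h&=\mu(1\otimes\mu)(1\otimes h\otimes h)(e\otimes1)
    =\mu(\varepsilon\otimes h).
\end{align*}
Since $A$ is commutative,
$d_h=\mu(h\otimes\varepsilon)=\mu(1\otimes\varepsilon)\,h=d_h\,h$.
\end{proof}

The second computation concerns ordinary $\mathbb{Z}$-graded rings.
\emph{Graded-commutative} means that $xy=(-1)^{|x||y|}yx$ for homogeneous
$x$ and~$y$. A ring $B$ acts on $B\otimes B$ by
$x(a\otimes b)=xa\otimes b$ and $(a\otimes b)x=a\otimes bx$.

\begin{Lem}
\label{lem:even}
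Let $B$ be a graded-commutative algebra over a commutative graded ring
$\Gamma$ concentrated in even degrees. Suppose that
$e\in B\otimes_\Gamma B$ has degree zero, that $\mu(e)=1$, and that
$xe=ex$ for all $x\in B$. Then $B_{\odd}=0$.
\end{Lem}

\begin{proof}
Write $e=e_0+e_1$ with $e_0\in B_{\ev}\otimes_\Gamma B_{\ev}$ and
$e_1=\sum_j a_j\otimes b_j$, where the $a_j$ and $b_j$ are homogeneous of
odd degree. Put $c=\mu(e_1)=\sum_j a_jb_j$. For $x\in B_{\odd}$, the
components of $xe=ex$ in $B_{\odd}\otimes_\Gamma B_{\ev}$ give
$xe_0=e_1x$. Applying $\mu$ yields $x(1-c)=cx$. Even elements are
central, so
\[
x=2c\,x.
\]
Graded commutativity gives $2a_j^2=0$, whence
$(2a_jb_j)^2=-4a_j^2b_j^2=0$. Thus $2c$ is a finite sum of central
elements of square zero. It is therefore nilpotent, and $x=0$.
\end{proof}

\section{The case of the groups of odd prime order and of order four}
\label{se:small}

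Let $K=\langle g\rangle$ be cyclic of order~$r$, where $r=p$ if $p$ is
odd and $r=4$ if $p=2$.

\begin{Thm}
\label{thm:small}
Let $A$ be a tt-ring in $\kk K\sstab$. Every non-projective
indecomposable summand of the module $A$ has dimension at most~$r/p$.
\end{Thm}

We first narrow down the possible summands when $p$ is odd.

\begin{Prop}
\label{prop:prime}
If $r=p$, then every non-projective indecomposable summand of a tt-ring
$A$ in $\kk K\sstab$ is isomorphic to $[1]$ or to~$[p-1]$.
\end{Prop}

\begin{proof}
Discard the projective summands of~$A$. Since $K$ is abelian, each
$h\in K$ acts on all modules by natural $\kk K$-linear maps. It acts as
$h\otimes h$ on tensor products and trivially on~$\kk$, so it is a ring
automorphism of~$A$. The sum $\sum_{h\in K}h=t^{p-1}$ annihilates~$A$,
and therefore $\sum_{h\in K}d_h=0$ in the notation of
Lemma~\ref{lem:dedekind}. As $d_1=\mu\sigma=1_A$, this reads
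\[
1_A=-\sum_{h\neq1}d_h.
\]
For $h\ne1$ the element $g$ is a power of~$h$, so $d_h\,g=d_h$ by the
lemma. Hence $g=1_A$ in the stable category.

On a summand $[i]$ of~$A$, multiplication by $t=g-1$ thus factors through
a projective, and so through the surjection $[p]\to[i]$. Any homomorphism
$[i]\to[p]$ has its image in $t^{p-i}[p]$. Consequently
$t[i]\subseteq t^{p-i}[i]$, which forces $i=1$ or $p-i\le1$.
\end{proof}

It remains to exclude the module $L=[r-1]=\Omega\kk$, the kernel of the
augmentation $\kk K\to\kk$. We detect it in cohomology.

\begin{Rem}
\label{rem:tate}
The following standard facts can be found in~\cite[Ch.\,XII]{CE}
and~\cite[Ch.\,VI]{Bro}. Tate cohomology $\Tate^*(M)=\Tate^*(K,M)$ is an
additive functor on the stable category. It has natural products
$\Tate^i(M)\otimes\Tate^j(N)\to\Tate^{i+j}(M\otimes N)$, written
$x\times y$, which are associative, unital, graded-commutative and
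compatible with connecting homomorphisms. Because $r>2$,
\[
\Tate^*(\kk)=\kk[v,v^{-1},\eta]/(\eta^2),
\qquad |\eta|=1,\quad |v|=2.
\]
For $Z\le K$, Shapiro's lemma identifies $\Tate^*(K,\Ind_Z^KW)$ with
$\Tate^*(Z,W)$, on which $\Tate^*(K,\kk)$ acts through restriction.
\end{Rem}

For a $\kk K$-module $M$, define
\[
F(M)=\Tate^*(M)\,\big/\,\{\,x\mid\eta x=0\,\}.
\]
Then $\Gamma:=F(\kk)=\kk[v,v^{-1}]$ is concentrated in even degrees, and
$F$ is an additive functor from $\kk K\sstab$ to graded $\Gamma$-modules.
Since $\eta(x\times y)=\eta x\times y=\pm\,x\times\eta y$, the products
induce natural maps
\[
\kappa_{M,N}:F(M)\otimes_\Gamma F(N)\longrightarrow F(M\otimes N).
\]

\begin{Lem}
\label{lem:kunneth}
The $\Gamma$-module $F(L)$ is free on one generator of degree one. The
map $\kappa_{M,N}$ is bijective for every $N$ if $M=\kk$, if $M=L$, or if
$r=4$ and $M=[2]$.
\end{Lem}

\begin{proof}
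The case $M=\kk$ is clear. Let $\lambda\in\Tate^1(L)$ be the image of $1$
under the connecting homomorphism of $0\to L\to\kk K\to\kk\to0$. After
tensoring this sequence with~$N$, the connecting homomorphism is
$y\mapsto\lambda\times y$, and it is bijective since $\kk K\otimes N$ is
projective. It commutes with $\eta$ up to sign, so it induces a bijection
$F(N)\to F(L\otimes N)$. Taking $N=\kk$ shows that $F(L)$ is free
on~$\lambda$. The bijection for general $N$ then identifies
with~$\kappa_{L,N}$.

Finally, let $r=4$ and $Z=\langle g^2\rangle$. Then $[2]=\Ind_Z^K\kk$ and
$[2]\otimes N\simeq\Ind_Z^K\Res^K_ZN$. The class
$\eta\in\Tate^1(\kk)=\Hom(K,\kk)$ vanishes on~$Z$, as
$\eta(g^2)=2\eta(g)=0$. By Shapiro's lemma, $\eta$ annihilates
$\Tate^*([2]\otimes N)$. So $F([2]\otimes N)=0$ for all~$N$, including
$N=\kk$, and both sides of $\kappa_{[2],N}$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
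Up to projectives, $A$ is a direct sum of the modules listed in
Lemma~\ref{lem:kunneth}. For $r=p$ this is Proposition~\ref{prop:prime},
and for $r=4$ there are no other non-projective indecomposables. We only
have to show that $L$ does not occur.

The product $xy=\mu_*(x\times y)$ makes $B=F(A)$ a graded-commutative
$\Gamma$-algebra. By Lemma~\ref{lem:kunneth} and additivity,
$\kappa_{A,A}$ is bijective. So the class $e_*(1)\in F(A\otimes A)$ comes
from an element $\bar e=\sum_j a_j\otimes b_j$ of degree zero in
$B\otimes_\Gamma B$. Applying $F$ to~\eqref{eq:sep} gives
$\sum_j a_jb_j=1$ and, for every $x\in B$,
\[
\sum_j xa_j\times b_j=\sigma_*(x)=\sum_j a_j\times b_jx.
\]
As $\kappa_{A,A}$ is injective, $x\bar e=\bar ex$. Lemma~\ref{lem:even}
now shows that $B_{\odd}=0$. But $F(L)$ is non-zero in degree one, so $L$
is not a summand of~$A$.
\end{proof}

\section{The case of an arbitrary cyclic $p$-group}
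\label{se:general}

The stable category of the trivial group is zero, so let
$G=\langle g\rangle$ have order $q=p^n>1$. Its subgroup $Z$ of order $p$
is generated by $z=g^{q/p}=1+t^{q/p}$. The Main Theorem is contained in
the next result.

\begin{Thm}
\label{thm:main}
Let $\kk$ be any field of characteristic~$p$. Every tt-ring in
$\kk G\sstab$ is isomorphic to the image of a separable commutative
$\kk$-algebra on which $G$ acts by algebra automorphisms, with $Z$ acting
trivially. If $\kk$ is separably closed, this algebra is $\kk X$ for a
finite $G$-set~$X$.
\end{Thm}

\begin{proof}
Represent the tt-ring by a module $A$ without projective summands. We
claim that every summand $[i]$ of $A$ has $i\le q/p$. This is clear if
$q=2$. Otherwise $G$ contains the group $K$ of Section~\ref{se:small},
generated by $g^m=1+t^m$ with $m=q/r$. Restriction is a tensor functor
between the stable categories, so Theorem~\ref{thm:small} applies to
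$\Res^G_KA$. Sort the basis $1,t,\ldots,t^{i-1}$ of $[i]$ by exponents
modulo~$m$. This writes $\Res^G_K[i]$ as a direct sum of $m$ cyclic
modules, possibly zero, whose dimensions differ by at most one. By
Theorem~\ref{thm:small}, each of these dimensions is either $r$ or at
most~$r/p$. They are not all equal to~$r$, since $i<q=mr$. As
$r/p+1<r$, none is equal to~$r$. Hence $i\le mr/p=q/p$, as claimed. In
other words, $Z$ acts trivially on~$A$.

Now let $M$ and $N$ be $\kk G$-modules on which $Z$ acts trivially, and
let $P$ be projective. A homomorphism $M\to P$ has its image in
$P^Z=(z-1)^{p-1}P$, and this submodule is killed by every homomorphism
$P\to N$. So stable morphisms $M\to N$ are the same as homomorphisms.
This applies to $\kk$ and to all tensor powers of~$A$. Therefore $\mu$,
$u$ and $\sigma$ are $\kk G$-homomorphisms, and the axioms hold for them
in the module category. Thus $A$ is a separable commutative $\kk$-algebra
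on which $G$ acts by algebra automorphisms.

If $\kk$ is separably closed, then $A\simeq\kk\times\cdots\times\kk$ as
an algebra, by Remark~\ref{rem:field}. Its primitive idempotents form a
basis~$X$, which $G$ permutes, and $A=\kk X$.
\end{proof}

\begin{Rem}
\label{rem:big}
Theorem~\ref{thm:main} also holds for the stable category $\kk G\SStab$
of all modules, as was shown for $q=p$ in~\cite[Thm.\,3.1]{BC}. Indeed,
every $\kk[t]/t^q$-module is a direct sum of cyclic ones, and $F$
commutes with arbitrary direct sums, so the proofs above apply unchanged.
By Remark~\ref{rem:field}, the resulting algebra is automatically
finite-dimensional.
\end{Rem}

\end{document}
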